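# Gap universality from a weighted variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Erdős–Yau theorem that each single gap in the bulk is universal, for generalized Wigner matrices and for β-ensembles. We drive two Dyson Brownian motions by the same noise and take the variance of their difference, with Poisson weights placed at the midpoints of corresponding particles. One application of Itô's formula shows that this variance decays like a power of time. This replaces the parabolic regularity theory in earlier proofs. The argument covers all β > 0, different potentials and different gap labels at once.

## 1. Introduction

### The theorem

**β-ensembles.** Let $\beta>0$. Let $V\in C^4(\mathbb R)$ satisfy $\inf V''>-\infty$ and $V(x)\ge(2+c)\log(1+|x|)$ for some $c>0$ and all large $|x|$. The measure $\mu_V$ on $\{\lambda_1\le\dots\le\lambda_N\}$ has density proportional to $e^{-\beta N\mathcal H}$, where
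$$\mathcal H(\lambda)=\frac12\sum_jV(\lambda_j)-\frac1N\sum_{i<j}\log(\lambda_j-\lambda_i).$$
We assume that $V$ is one-cut and regular, in the same sense as [EY, BEY]. In particular, its equilibrium density $\varrho$ is supported on an interval, is positive and $C^2$ inside it, and vanishes like a square root at the endpoints. The Gaussian ensemble has $V(x)=x^2/2$, and then $\varrho$ is the semicircle density.

**Generalized Wigner matrices.** Let $H$ be an $N\times N$ real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrix with independent centered entries $h_{ab}$, $a\le b$. Regard an off-diagonal complex entry as a vector in $\mathbb R^2$, and let $\Sigma_{ab}$ be the covariance of $h_{ab}$. We assume
$$\sum_a\mathbb E|h_{ab}|^2=1,\qquad \frac cN\le\Sigma_{ab}\le\frac CN,\qquad \mathbb E|\sqrt N h_{ab}|^p\le C_p\quad\text{for all }p.$$
The moment condition is weaker than the subexponential decay in [EY]. In the complex case, the matrix lower bound is the usual condition separating the two symmetry classes [BEY, Definition 2.6]. Such a condition is implicit in [EY], since a real symmetric matrix is also Hermitian. Here $\lambda$ denotes the ordered spectrum and $\varrho$ the semicircle density.

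In both models, let $\gamma:[0,1]\to\operatorname{supp}\varrho$ be the quantile function of $\varrho$, and put $\gamma_j=\gamma(j/N)$. Fix $n\ge1$ and $0<\alpha<1/2$. A label $k$ is *in the bulk* if $\alpha N\le k\le(1-\alpha)N$. Its gap vector is
$$X_k(\lambda)=N\varrho(\gamma_k)\,(\lambda_{k+1}-\lambda_k,\dots,\lambda_{k+n}-\lambda_k).$$
For random vectors, or their laws, set
$$d(X,Y)=\sup\{|\mathbb E\,O(X)-\mathbb E\,O(Y)|:\ \|O\|_\infty\le1,\ \operatorname{Lip}O\le1\}.$$

**Theorem 1.** *For each $\beta>0$ and $n\ge 1$ there is a probability measure $\nu_{\beta,n}$ on $\mathbb R^n$ such that*
$$d\big(X_k(\lambda),\nu_{\beta,n}\big)\le N^{-\varepsilon}$$
*for all large $N$ and all $k$ in the bulk, in each of the following cases:*

*(a) $\lambda$ has law $\mu_V$, and $\varepsilon<1/16$ is fixed;*

*(b) $\lambda$ is the spectrum of a generalized Wigner matrix, and $\varepsilon<1/24$ is fixed.*

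This contains both main theorems of Erdős and Yau [EY, Theorems 2.2 and 2.3]. Indeed, an observable $O$ supported in $[-L,L]^n$, possibly depending on $N$, has $\|O\|_\infty\le L\|O'\|_\infty$. So for any two bulk labels $k,m$,
$$\big|\mathbb E\,O(X_k)-\mathbb E^{\rm Gauss}O(X_m)\big|\le2(1+L)N^{-\varepsilon}\|O'\|_\infty .$$
Their statement for Wigner matrices without the density factor follows by taking $m=k$ and rescaling $O$.

### Earlier proofs

Tao [T] treated a single gap of the GUE. Erdős and Yau [EY] proved the general theorem for $\beta\ge1$ and analytic $V$, and the rigidity estimate of [BEY] extended it to $C^4$. Their proof uses conditioned log-gases, rigidity and level repulsion for those gases, a random walk representation, and a De Giorgi–Nash–Moser theorem with singular coefficients.

Bourgade, Erdős, Yau and Yin [BEYY] introduced the coupling of two Dyson Brownian motions. Landon, Sosoe and Yau [LSY] analyzed it using short-range approximations, finite speed of propagation and Sobolev inequalities.

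The simplest previous proof we know for generalized Wigner matrices combines Bourgade's relaxation theorem [B] with a comparison theorem such as [LLM]. It interpolates between the initial data and derives a stochastic advection equation for an observable. It then applies a maximum principle, localized by finite speed of propagation and iterated over space-time windows. It compares gaps with the same label and gives the optimal relaxation rate. Zhang [Z] deduced the rate $N^{-1/2+\varepsilon}$ for entries supported on sufficiently many points.

For β-ensembles, the transport maps of Bekerman, Figalli and Guionnet [BFG] compare gaps with the same label for all $\beta>0$ and $V\in C^{31}$; see also [S]. Bourgade and Huang [BH] recently derived universality from a characterization of $\mathrm{Sine}_\beta$ by loop equations, for rational $\beta$. That result concerns the point process at a fixed energy, not a gap with a fixed label.

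### What is new

The new step is Proposition 2, which proves relaxation with one explicit Lyapunov function. It needs no level repulsion, conditioning, interpolation, finite speed of propagation, heat kernel bound or iteration over scales. It is local, so changing the potential, the label or $N$ requires no separate argument. The range $0<\beta<1$, excluded in [EY], and the existence of the limit $\nu_{\beta,n}$ follow from the same proof. Our exponents are explicit but not optimal.

We follow the dynamical strategy of [ESY] and use the coupling of [BEYY]. The idea of cancelling singular coefficients against the motion of the particles comes from Bourgade's linear observable [B]. We use a quadratic observable at the midpoints of the two systems, and its dissipation alone gives the regularity we need.

### Inputs

Constants $c,C$ do not depend on $N$ or on the bulk labels. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(N^{-D})$ for every $D$. Put
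$$w_j=N^{-2/3}\min(j,N+1-j)^{-1/3}.$$
A random configuration is *rigid* if, for every $\xi>0$, w.o.p.
$$|\lambda_j-\gamma_j|\le N^\xi w_j\quad\text{for all }j.\tag{1}$$

We use the following published results.

**(I1)** The measure $\mu_V$ is rigid for every $\beta>0$ [BEY, Theorem 2.4].

**(I2)** The spectrum of a generalized Wigner matrix is rigid. For every $0<\xi<1$, w.o.p. its resolvent $G(z)=(H-z)^{-1}$ satisfies $|G_{ab}(E+\mathrm iN^{\xi-1})|\le2$ for all $a,b$ and $|E|\le3$. These bounds are uniform over ensembles with given constants [EYY], [EKYY, Theorems 2.3 and 7.6].

**(I3)** If $V''$ is bounded and $\beta>0$, the Dyson Brownian motion
$$d\lambda_j=\sqrt{\frac2{\beta N}}\,dB_j+\Big(\frac1N\sum_{l\ne j}\frac1{\lambda_j-\lambda_l}-\frac12V'(\lambda_j)\Big)dt\tag{2}$$
has a unique ordered strong solution from any ordered initial condition. Its inverse gaps are almost surely locally integrable in time [CL, §3]. If $V=x^2/2$ and $\lambda(0)$ is the spectrum of $H_0$, then $\lambda(t)$ has the law of the spectrum of $e^{-t/2}H_0+\sqrt{1-e^{-t}}\,W$. Here $W$ is an independent GOE ($\beta=1$) or GUE ($\beta=2$) matrix in the class of $H_0$ (Dyson's theorem; see [AGZ, §4.3]).

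We also use the Euler–Lagrange characterization of $\varrho$: the function $V(x)-2\int\log|x-y|\varrho(y)dy$ is constant on the support and no smaller elsewhere. Differentiating gives
$$\frac12V'(\gamma_k)=\mathrm{p.v.}\!\int_0^1\frac{ds}{\gamma_k-\gamma(s)}.\tag{3}$$

The estimates (I1) and (I2) are the a priori bounds on which [EY] also rests. They locate particles only to within $N^\xi$ spacings. We use no result proved in [EY], and no universality or comparison theorem.

## 2. The weighted variance

We work in units where the mean spacing is one. Let $I=\{-K,\dots,K\}$. Consider two ordered, continuous, adapted processes driven by the same independent Brownian motions $(B_i)_{i\in I}$:
$$\begin{aligned}dx_i&=\sqrt{2/\beta}\,dB_i+\Big(\sum_{j\in I\setminus\{i\}}\frac1{x_i-x_j}+f_i\Big)dt,\\ dy_i&=\sqrt{2/\beta}\,dB_i+\Big(\sum_{j\in I\setminus\{i\}}\frac1{y_i-y_j}+g_i\Big)dt.\end{aligned}\tag{4}$$
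The external forces $f_i,g_i$ are arbitrary progressively measurable processes. We assume that they and the inverse gaps are almost surely locally integrable in time.

**Proposition 2.** *Let $\beta>0$ and $0<a<1/2$. There are constants $M,C$, depending only on $\beta$ and $a$, with the following property. Let $\ell\ge1$ and $M\ell\le T\le K/M$. Let $\tau\le T$ be a stopping time such that*
$$|x_i(t)-i|\le\ell,\qquad|y_i(t)-i|\le\ell\qquad(i\in I,\ t<\tau).\tag{5}$$
*Then $u=x-y$ satisfies, for $|i|,|j|\le\ell$,*
$$\mathbb E\big[\mathbf 1_{\tau=T}\,(u_i(T)-u_j(T))^2\big]\le C\ell^5T^{-a}\Big(1+T\,\mathbb E\int_0^\tau\sum_{l\in I}\frac{|f_l|+|g_l|}{1+l^2}\,dt\Big).$$

**Proof.** Put $z=(x+y)/2$ and $R(t)=M\ell+\pi(T-t)$. Define
$$q_i=\frac1{z_i-\mathrm iR},\qquad p_i=\operatorname{Im}q_i=\frac R{z_i^2+R^2},\qquad F=\sum_{i<j}p_ip_j(u_i-u_j)^2.$$
Up to normalization, $F$ is the variance of $u$ under the weights $p$. We show that $R^{-a}F$ is a supermartingale, apart from the contribution of the external forces.

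*Step 1: the drift of $F$.* The gaps are positive for almost every $t$. For such $t$ and $i\ne j$, set
$$b_{ij}=\frac1{(x_i-x_j)(y_i-y_j)}>0,\qquad e_{ij}=b_{ij}(u_i-u_j)^2,$$
and set $b_{ii}=e_{ii}=0$. Subtracting and averaging the equations (4) gives
$$\begin{aligned}du_i&=\Big(\sum_jb_{ij}(u_j-u_i)+f_i-g_i\Big)dt,\\ dz_i&=\sqrt{2/\beta}\,dB_i+\Big(\sum_jb_{ij}(z_i-z_j)+\frac{f_i+g_i}2\Big)dt.\end{aligned}$$
The same coefficients appear in both equations. This is the reason for using midpoints. For $i\ne j$ we have two algebraic identities:
$$b_{ij}(z_i-z_j)^2=1+\frac{e_{ij}}4,\qquad q_j-q_i-q_i^2(z_i-z_j)=(z_i-z_j)^2q_i^2q_j.\tag{6}$$

Write
$$S=\sum_jq_j,\qquad P=\sum_jp_j,\qquad D=\sum_{i,j}p_ie_{ij},\qquad\Phi(v)=\sum_jp_j(v-u_j)^2.$$
The process $u$ has finite variation, and $p_i,p_j$ have zero bracket for $i\ne j$. Hence
$$dF=\sum_ip_i\Phi'(u_i)\,du_i+\sum_i\Phi(u_i)\,dp_i.\tag{7}$$

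Leave the external forces aside for the moment. Since $\Phi$ is quadratic,
$$\Phi'(u_i)(u_j-u_i)=\Phi(u_j)-\Phi(u_i)-P(u_i-u_j)^2.$$
By the symmetry of $b$, the first sum in (7) therefore has drift
$$-PD+\sum_i\Phi(u_i)\operatorname{Im}\sum_jb_{ij}(q_j-q_i).$$
By Itô's formula, the second sum has drift
$$\sum_i\Phi(u_i)\operatorname{Im}\Big(-\mathrm i\pi q_i^2+\frac2\beta q_i^3-q_i^2\sum_jb_{ij}(z_i-z_j)\Big).$$
Add these expressions, apply (6), and restore the external forces. The drift of $F$ is exactly
$$-PD+\sum_i\Phi(u_i)\operatorname{Im}\Big(q_i^2\Big[S-\mathrm i\pi+\Big(\frac2\beta-1\Big)q_i+\frac14\sum_je_{ij}q_j\Big]\Big)+\mathcal E,\tag{8}$$
where
$$\mathcal E=\sum_i\Big(p_i\Phi'(u_i)(f_i-g_i)-\Phi(u_i)\operatorname{Im}(q_i^2)\frac{f_i+g_i}2\Big).$$

*Step 2: the term $-PD$ dominates.* Let $t<\tau$ and $M\ge3$. The constants in this step do not depend on $M$.

By (5), $|q_j-(s-\mathrm iR)^{-1}|\le3\ell/(s^2+R^2)$ whenever $|s-j|\le1/2$. Since $M\ell\le R\le5K/M$,
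$$S=\int_{-K-1/2}^{K+1/2}\frac{ds}{s-\mathrm iR}+O(\ell/R)=\mathrm i\pi+O(1/M).$$
In particular $P=\pi+O(1/M)$. The definitions and the bound $|u_i|\le2\ell$ give
$$|q_i|^2=\frac{p_i}R,\quad|q_i|\le\frac1R,\quad\sum_ip_i\Phi(u_i)=2F,\quad\Phi(u_i)\le16\ell^2P,\quad|\Phi'(u_i)|\le8\ell P.$$
We use these to bound the terms of (8).

- The terms $S-\mathrm i\pi$ and $(2/\beta-1)q_i$ contribute at most $CF/(MR)$.
- The term containing $e_{ij}$ contributes at most $4\ell^2R^{-2}PD\le4M^{-2}PD$.
- The external forces contribute $|\mathcal E|\le C\ell\sum_ip_i(|f_i|+|g_i|)$.

It remains to bound $D$ from below. By (6),
$$\frac1{b_{ij}}\le(z_i-z_j)^2\le2z_i^2+2z_j^2\le2R\Big(\frac1{p_i}+\frac1{p_j}\Big).$$
Thus $(p_i+p_j)b_{ij}\ge p_ip_j/(2R)$. Multiplying by $(u_i-u_j)^2$ and summing over $i<j$ gives
$$D\ge\frac F{2R}.$$
The drift of $F$ is therefore at most
$$-\Big(\frac\pi2-\frac CM\Big)\frac FR+C\ell\sum_ip_i(|f_i|+|g_i|).\tag{9}$$

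*Step 3: integration.* Fix $M$ so large that $\pi/2-C/M\ge a\pi$. We have $\frac d{dt}R^{-a}=a\pi R^{-a-1}$ and, by (5),
$$R^{-a}p_i\le\frac{CR^{1-a}}{R^2+i^2}\le\frac{CT^{1-a}}{1+i^2}.$$
By (9), the drift of $R^{-a}F$ is at most $C\ell T^{1-a}\sum_i(|f_i|+|g_i|)/(1+i^2)$. Its martingale part has bounded integrands up to time $\tau$. Also $R(0)\ge T$, and $F(0)\le C\ell^2$ on $\{\tau>0\}$. Integrating up to $\tau$ on this event and using $F\ge0$, we obtain
$$(M\ell)^{-a}\,\mathbb E[\mathbf 1_{\tau=T}F(T)]\le C\ell^2T^{-a}+C\ell T^{1-a}\,\mathbb E\int_0^\tau\sum_l\frac{|f_l|+|g_l|}{1+l^2}\,dt.$$
On $\{\tau=T\}$ we have $p_i(T)\ge c/\ell$ for $|i|\le\ell$. Hence $(u_i(T)-u_j(T))^2\le C\ell^2F(T)$ for $|i|,|j|\le\ell$, and the proposition follows. ∎

## 3. Rigid solutions have the same gaps

We now check the hypotheses of Proposition 2 for a window of particles in (2). In this section $V''$ is bounded. Call a solution of (2) *rigid* if $\lambda(t)$ is rigid for each $t\in[0,1]$, with probability bounds uniform in $t$. Fix a small $\xi>0$, and let
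$$\sigma=\inf\{t:\ |\lambda_j(t)-\gamma_j|\ge2N^\xi w_j\text{ for some }j\}.$$

**Lemma 3.** *For a rigid solution, $\sigma>1$ w.o.p.*

**Proof.** By a union bound, w.o.p. (1) holds at all times $s\in N^{-5}\mathbb Z\cap[0,1]$. Fix such an $s$, and apply Itô's formula to the squared Euclidean norm $|\lambda(t)-\lambda(s)|^2$ for $s\le t\le\sigma$. Both configurations are ordered, so the interaction contributes the drift
$$\frac2N\sum_{i<j}\Big(1-\frac{\lambda_j(s)-\lambda_i(s)}{\lambda_j(t)-\lambda_i(t)}\Big)\le N.$$
All particles are bounded before $\sigma$. So the remaining drift is at most $CN$, and the bracket grows at rate at most $C$. By the exponential martingale inequality, with probability at least $1-e^{-cN}$,
$$|\lambda(t)-\lambda(s)|^2\le N^{-2}\quad\text{for }s\le t\le\min(s+N^{-5},\sigma).$$
Since $w_j\ge1/N$, these events together exclude $\sigma\le1$. ∎

Fix a bulk label $k$, put $\rho=\varrho(\gamma_k)$, and rescale:
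$$x_j(t)=N\rho\,\big(\lambda_{k+j}(t/(N\rho^2))-\gamma_k\big).\tag{10}$$
Let $K\in\mathbb N$, $T$ and $\ell$ be within a factor $2$ of $N^{1/2}$, $N^{1/4}$ and $N^{2\xi}$, respectively. Then $(x_i)_{i\in I}$ solves (4) with $f_i=f(x_i)$, where
$$f(v)=\sum_{|j|>K}\frac1{v-x_j}-\frac1{2\rho}V'\Big(\gamma_k+\frac v{N\rho}\Big).$$

**Lemma 4.** *Let $\tau\le\min(T,N\rho^2\sigma)$ be a stopping time, and let $N$ be large. Then $|x_i(t)-i|\le\ell$ for $i\in I$ and $t<\tau$, and*
$$\mathbb E\int_0^\tau\sum_{i\in I}\frac{|f_i|}{1+i^2}\,dt\le\frac{C\ell T}K.$$

**Proof.** Let $t<\tau$. The function $\gamma$ is $C^2$ on $[\alpha/2,1-\alpha/2]$, with $\gamma'(k/N)=1/\rho$. So $N\rho(\gamma_{k+i}-\gamma_k)=i+O(K^2/N)$ for $i\in I$, which gives the first claim.

Since $\varrho$ is bounded, $|\gamma_j-\gamma_k|\ge c|j-k|/N$ for all $j$. Together with the definition of $\sigma$ and the ordering, this gives
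$$|x_j|\ge\max(c|j|,K-\ell)\qquad(|j|>K).\tag{11}$$

*The middle of the window.* We have
$$\rho f(0)=\frac1N\sum_{|j-k|>K}\frac1{\gamma_k-\lambda_j}-\frac12V'(\gamma_k).$$
Replacing each $\lambda_j$ by $\gamma_j$ changes this by at most
$$CN^{1+\xi}\sum_{|j-k|>K}\frac{w_j}{(j-k)^2}\le\frac{C\ell}K.$$
Here we used $w_j\le C/N$ for $|j-k|\le\alpha N/2$, and $\sum_jw_j\le C$ for the other terms.

The resulting sum is a Riemann sum for the part $|s-k/N|>K/N$ of the integral (3). On each side the integrand is monotone and $O(N/K)$, so the error is $O(1/K)$. On $|s-k/N|\le K/N$ the integrand equals $\rho/(k/N-s)+O(1)$, so that part has principal value $O(K/N)=O(1/K)$. Thus $|f(0)|\le C\ell/K$.

On the interval $(x_{-K-1},x_{K+1})$,
$$f'(v)=-\sum_{|j|>K}(v-x_j)^{-2}+O(1/N).\tag{12}$$
By (11), this is $O(1/K)$ for $|v|\le3K/4$. Hence $|f_i|\le C(\ell+|i|)/K$ for $|i|\le K/2$. These labels contribute at most $CT(\ell+\log K)/K\le C\ell T/K$.

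*The ends of the window.* Here the force is singular, but it points inward. Indeed, (12) gives $f'\le C/N$, so
$$x_if_i\le x_if(0)+Cx_i^2/N\le C\ell.$$
Therefore $|x_if_i|\le-x_if_i+C\ell$ for every $i\in I$. Itô's formula gives
$$d\sum_{i\in I}x_i^2=\Big(|I|(|I|-1)+\frac{2|I|}\beta+2\sum_{i\in I}x_if_i\Big)dt+2\sqrt{2/\beta}\sum_{i\in I}x_i\,dB_i.$$
By the first claim, $\sum_{i\in I}x_i^2$ changes by $O(K^2\ell)$ between times $0$ and $\tau$. Taking expectations and using $\ell\le T\le K$, we get
$$\mathbb E\int_0^\tau\sum_{i\in I}|x_if_i|\,dt\le CK^2T.$$
For $|i|>K/2$ we have $|f_i|/(1+i^2)\le C|x_if_i|/K^3$. These labels therefore contribute at most $CT/K$. ∎

**Proposition 5.** *Let $\lambda,\tilde\lambda$ be rigid solutions of (2) with the same $\beta$, with potentials $V,\tilde V$, and with $N\le\tilde N\le2N$ particles respectively. Let $k,m$ be bulk labels for the two systems, with local densities $\rho,\tilde\rho$. Put $t=N^{1/4}/(N\rho^2)$ and $\tilde t=N^{1/4}/(\tilde N\tilde\rho^2)$. Then for every $\varepsilon<1/16$ and all large $N$,*
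$$d\big(X_k(\lambda(t)),X_m(\tilde\lambda(\tilde t))\big)\le N^{-\varepsilon}.$$

**Proof.** Take $K=\lfloor N^{1/2}\rfloor$, $T=N^{1/4}$ and $\ell=N^{2\xi}$. Let $x$ and $y$ be the rescalings (10) of the two systems around $k$ and $m$. By (I3), we can construct both from one family $(B_j)_{j\in\mathbb Z}$, with $B_j$ driving $x_j$ and $y_j$.

Let $\tau=\min(T,N\rho^2\sigma,\tilde N\tilde\rho^2\tilde\sigma)$. By Lemma 3, $\tau=T$ w.o.p. The two gap vectors are $(x_i(T)-x_0(T))_{i=1}^n$ and $(y_i(T)-y_0(T))_{i=1}^n$, so their difference has coordinates $u_i(T)-u_0(T)$. Proposition 2 and Lemma 4 give
$$\mathbb E\big[\mathbf 1_{\tau=T}(u_i(T)-u_0(T))^2\big]\le C\ell^5T^{-a}(1+\ell T^2/K)\le CN^{12\xi-a/4}.$$
The distance is therefore at most $CN^{6\xi-a/8}$. Choose $a$ close to $1/2$ and $\xi$ small. ∎

## 4. Proof of Theorem 1(a)

We first record two routine facts.

*We may assume that $V''$ is bounded.* Replace $V$ by $\chi V+(1-\chi)x^2$, where $0\le\chi\le1$ is smooth, compactly supported and equal to $1$ on $[-L,L]$. For large $L$, the growth condition makes the Euler–Lagrange inequality strict for $|x|\ge L$. So the new potential has the same $\varrho$ and satisfies the same hypotheses. The two ensembles agree when conditioned on $[-L,L]^N$, and by (I1) this event holds w.o.p. for both.

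*The measure $\mu_V$ is invariant for (2).* We include a proof that allows $\beta<1$. Fix $N$. Define $\mathcal H_\kappa$ on $\mathbb R^N$ by replacing $\log$ on $(-\infty,\kappa]$ with its tangent line at $\kappa$. The drift $-\nabla\mathcal H_\kappa$ is Lipschitz, so the corresponding gradient diffusion $\lambda^\kappa$ preserves $\mu_\kappa\propto e^{-\beta N\mathcal H_\kappa}$. By dominated convergence, $\mu_\kappa\to\mu_V$ in total variation as $\kappa\downarrow0$.

Run $\lambda$ and $\lambda^\kappa$ with the same noise and the same initial point, sampled from $\mu_V$. Since $\mathcal H_\kappa+C|\lambda|^2$ is convex with $C$ independent of $\kappa$, Gronwall's inequality gives
$$|\lambda(t)-\lambda^\kappa(t)|\le e^{Ct}\int_0^t|\nabla(\mathcal H-\mathcal H_\kappa)(\lambda(s))|\,ds.$$
The right side tends to zero almost surely, because the inverse gaps are integrable. The law of $\lambda^\kappa(t)$ is within $2\|\mu_\kappa-\mu_V\|_{\rm TV}$ of $\mu_V$. Hence $\lambda(t)$ has law $\mu_V$.

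By (I1), this stationary solution is rigid, so Proposition 5 applies to any two β-ensembles with the same $\beta$. Let $\nu^{(N)}$ be the law of $X_{\lfloor N/2\rfloor}$ in the Gaussian ensemble. For $0<\varepsilon<1/16$ and large $N$ we obtain
$$d\big(X_k(\lambda),\nu^{(N)}\big)\le N^{-\varepsilon},\qquad d\big(\nu^{(N)},\nu^{(\tilde N)}\big)\le N^{-\varepsilon}\quad(N\le\tilde N\le2N).$$
The metric $d$ is complete on probability measures on $\mathbb R^n$. Summing the second bound over dyadic sizes shows that $\nu^{(N)}$ has a limit $\nu_{\beta,n}$, with $d(\nu^{(N)},\nu_{\beta,n})\le CN^{-\varepsilon}$. Since $\varepsilon<1/16$ is arbitrary, the constant can be absorbed. ∎

## 5. Proof of Theorem 1(b)

### Adding a Gaussian component

As in [BY], we add a small Gaussian component without changing the covariances. Fix a bulk label $k$, and put $\rho=\varrho(\gamma_k)$ and $t=N^{-3/4}/\rho^2$.

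Let $W$ be an independent GOE or GUE matrix. Its entries have scalar covariances $v_{ab}=(1+\delta_{ab})/(\beta N)$. Define
$$A_{ab}=\big(1-(1-e^{-t})v_{ab}\Sigma_{ab}^{-1}\big)^{1/2}=1+O(t).$$
Let $H_0$ have entries $e^{t/2}A_{ab}h_{ab}$ for $a\le b$, and set
$$H_s=e^{-s/2}H_0+\sqrt{1-e^{-s}}\,W.$$
The $(a,b)$ entry of $H_s$ has covariance
$$e^{t-s}\Sigma_{ab}+(1-e^{t-s})v_{ab}.\tag{13}$$
For $0\le s\le1$ this is comparable to $1/N$. The variances in every row have the same sum, which is $1+O(1/N)$. Thus $H_s$ is a generalized Wigner matrix times a scalar $1+O(1/N)$, with uniform constants.

By (I2) and (I3), the solution of (2) with $V=x^2/2$ started from the spectrum of $H_0$ is rigid. Compare it with the stationary Gaussian solution by Proposition 5, and use part (a). This gives
$$d\big(X_k(H_t),\nu_{\beta,n}\big)\le N^{-\varepsilon}\quad\text{for every }\varepsilon<1/16,$$
where $X_k$ of a matrix means $X_k$ of its spectrum. Theorem 1(b) now follows from the next lemma.

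### Removing it

**Lemma 6.** *For every $\varepsilon<1/24$ and all large $N$, we have $d(X_k(H),X_k(H_t))\le N^{-\varepsilon}$.*

We use Lindeberg replacement [TV] with regularized eigenvalues, following the idea of [KY, LLM]. Smoothing with the Poisson kernel makes all the derivatives explicit.

**Proof.** Put $\delta=1/24$ and $\eta=N^{-1-\delta}$. Fix a small $\xi>0$, and let $J=[\gamma_k-N^{\xi-1},\gamma_k+N^{\xi-1}]$.

*Step 1: a smooth observable.* For a matrix with eigenvalues $\lambda_l$, let
$$\mathcal N(E)=\#\{l:\lambda_l\le E\},\qquad\mathcal N_\eta(E)=\sum_l\Big(\frac12+\frac1\pi\arctan\frac{E-\lambda_l}\eta\Big).$$
Fix a smooth function $\theta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define
$$\Lambda_j=N\int_J\theta\big(j-\mathcal N_\eta(E)\big)\,dE.$$
With $\mathcal N$ in place of $\mathcal N_\eta$, this expression equals $N(\lambda_j-\min J)$ whenever $\lambda_j\in J$.

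For a generalized Wigner matrix, rigidity implies that w.o.p. $\lambda_k,\dots,\lambda_{k+n}\in J$, and $\operatorname{dist}(\lambda_l,J)\ge c|l-k|/N$ for $|l-k|\ge N^{2\xi}$. Splitting the following sum at $|l-k|=N^{2\xi}$ then gives
$$\int_J|\mathcal N_\eta-\mathcal N|\,dE\le\sum_l\int_J\min\Big(1,\frac\eta{|E-\lambda_l|}\Big)dE\le CN^{2\xi}\eta\log N.$$
Hence, w.o.p., $\Lambda_j=N(\lambda_j-\min J)+O(N^{3\xi-\delta})$ for $k\le j\le k+n$.

Let $\|O\|_\infty\le1$ and $\operatorname{Lip}O\le1$. Let $O_\delta$ be a mollification of $O$ at scale $N^{-\delta}$. It differs from $O$ by at most $CN^{-\delta}$, and its first three derivatives are bounded by $CN^{2\delta}$. Set
$$\Psi=O_\delta\big(\rho(\Lambda_{k+1}-\Lambda_k),\dots,\rho(\Lambda_{k+n}-\Lambda_k)\big).$$
By (13), $H_t$ is a generalized Wigner matrix with the same covariances as $H$. So for both matrices,
$$|\mathbb E\Psi-\mathbb E\,O(X_k)|\le CN^{3\xi-\delta}.\tag{14}$$

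*Step 2: derivative bounds.* Write $G=G(E+\mathrm i\eta)$ and $\Gamma=1+\sup_{E\in J}\max_{a,b}|G_{ab}|$. In a Hermitian direction $Y$,
$$\partial_Y\mathcal N_\eta(E)=-\frac1\pi\operatorname{Im}\operatorname{Tr}(GY),\qquad\partial_YG=-GYG.$$
Let $\partial$ denote derivatives in the real coordinates of one matrix entry, so that $Y$ has at most two nonzero entries. For $1\le r\le3$ we get $|\partial^r\mathcal N_\eta|\le C\Gamma^r$ and $|\partial^r\Lambda_j|\le CN^\xi\Gamma^r$. Therefore
$$|\partial^3\Psi|\le CN^{2\delta+3\xi}\Gamma^3.\tag{15}$$

We always have $\Gamma\le1+1/\eta$. For a better bound we use a monotonicity argument from [BKY]. Put $m(y)=\max_{a,b}|G_{ab}(E+\mathrm iy)|$. The identity $\sum_b|G_{ab}|^2=\operatorname{Im}G_{aa}/y$ and Cauchy–Schwarz give
$$|\partial_yG_{ab}|=|(G^2)_{ab}|\le m(y)/y.$$
So $y\,m(y)$ is nondecreasing. By (I2), every generalized Wigner matrix therefore satisfies, w.o.p.,
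$$\Gamma\le3N^{\delta+\xi}.\tag{16}$$
If one entry and its conjugate are changed by at most $N^{-1/3}$, the resolvent identity shows that the new value $\Gamma'$ satisfies $\Gamma'\le\Gamma+2N^{-1/3}\Gamma\Gamma'$. On the event (16), this gives $\Gamma'\le2\Gamma$.

*Step 3: replacement.* Replace the entries of $H$ by those of $H_t$, one pair $a\le b$ at a time. Every intermediate matrix is generalized Wigner, with uniform constants. One step replaces $h=h_{ab}$ by $Ah+\zeta$, where $A=A_{ab}$ and $\zeta=\sqrt{1-e^{-t}}\,W_{ab}$.

Regard $\Psi$ as a function of this entry, and let $\varphi$ be that function minus its quadratic Taylor polynomial at $0$. Both $\varphi$ and the polynomial are independent of $(h,\zeta)$. Since $h$ and $Ah+\zeta$ have the same mean and covariance, the step changes $\mathbb E\Psi$ by $\mathbb E[\varphi(Ah+\zeta)-\varphi(h)]$.

Put $s=|h|+|\zeta|$ and $L=\sup_{|w|\le2s}|\partial^3\varphi(w)|$. On this ball $|\partial\varphi|\le CLs^2$ and $|\partial^2\varphi|\le CLs$. Hence
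$$|\varphi(Ah)-\varphi(h)|\le CLts^3,\qquad|\varphi(Ah+\zeta)-\varphi(Ah)-\nabla\varphi(Ah)\cdot\zeta|\le CLs|\zeta|^2.$$
The term $\nabla\varphi(Ah)\cdot\zeta$ has mean zero.

We have $3s\le N^{-1/3}$ w.o.p. So Step 2 gives $L\le CN^{5\delta+6\xi}$ w.o.p., and $L\le N^C$ always. The exceptional event is negligible by Cauchy–Schwarz. Since $\mathbb E(ts^3+s|\zeta|^2)\le CtN^{-3/2}$, summing over the at most $N^2$ steps gives
$$|\mathbb E\Psi(H)-\mathbb E\Psi(H_t)|\le CN^{5\delta+6\xi}\,tN^{1/2}\le CN^{5\delta+6\xi-1/4}=CN^{6\xi-1/24}.$$
Combine this with (14) and take $\xi$ small. This proves Lemma 6 and completes the proof of Theorem 1. ∎

## References

[AGZ] G. Anderson, A. Guionnet, O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press, 2010.

[B] P. Bourgade, Extreme gaps between eigenvalues of Wigner matrices, *J. Eur. Math. Soc.* 24 (2022). arXiv:1812.10376.

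[BEY] P. Bourgade, L. Erdős, H.-T. Yau, Edge universality of beta ensembles, *Comm. Math. Phys.* 332 (2014). arXiv:1306.5728.

[BEYY] P. Bourgade, L. Erdős, H.-T. Yau, J. Yin, Fixed energy universality for generalized Wigner matrices, *Comm. Pure Appl. Math.* 69 (2016).

[BFG] F. Bekerman, A. Figalli, A. Guionnet, Transport maps for β-matrix models and universality, *Comm. Math. Phys.* 338 (2015).

[BH] P. Bourgade, J. Huang, Loop equations characterize random matrix statistics, arXiv:2607.07617.

[BKY] R. Bauerschmidt, A. Knowles, H.-T. Yau, Local semicircle law for random regular graphs, *Comm. Pure Appl. Math.* 70 (2017).

[BY] P. Bourgade, H.-T. Yau, The eigenvector moment flow and local quantum unique ergodicity, *Comm. Math. Phys.* 350 (2017).

[CL] E. Cépa, D. Lépingle, Diffusing particles with electrostatic repulsion, *Probab. Theory Related Fields* 107 (1997).

[EKYY] L. Erdős, A. Knowles, H.-T. Yau, J. Yin, The local semicircle law for a general class of random matrices, *Electron. J. Probab.* 18 (2013).

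[ESY] L. Erdős, B. Schlein, H.-T. Yau, Universality of random matrices and local relaxation flow, *Invent. Math.* 185 (2011).

[EY] L. Erdős, H.-T. Yau, Gap universality of generalized Wigner and β-ensembles, *J. Eur. Math. Soc.* 17 (2015), 1927–2036. arXiv:1211.3786.

[EYY] L. Erdős, H.-T. Yau, J. Yin, Rigidity of eigenvalues of generalized Wigner matrices, *Adv. Math.* 229 (2012).

[KY] A. Knowles, J. Yin, Eigenvector distribution of Wigner matrices, *Probab. Theory Related Fields* 155 (2013).

[LLM] B. Landon, P. Lopatto, J. Marcinek, Comparison theorem for some extremal eigenvalue statistics, *Ann. Probab.* 48 (2020).

[LSY] B. Landon, P. Sosoe, H.-T. Yau, Fixed energy universality of Dyson Brownian motion, *Adv. Math.* 346 (2019).

[S] M. Shcherbina, Change of variables as a method to study general β-models: bulk universality, *J. Math. Phys.* 55 (2014).

[T] T. Tao, The asymptotic distribution of a single eigenvalue gap of a Wigner matrix, *Probab. Theory Related Fields* 157 (2013).

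[TV] T. Tao, V. Vu, Random matrices: universality of local eigenvalue statistics, *Acta Math.* 206 (2011).

[Z] A. Zhang, Quantitative gap universality for Wigner matrices, arXiv:2507.20442.
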